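\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\g}{\gamma}
\newcommand{\V}{\mathcal V}
\newcommand{\Dom}{\mathcal D}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ev}{ev}

\title[Conjugate points and locally convex immersions]{Conjugate points, injectivity radius and locally convex immersions}
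\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hadamard's convexity theorem with no assumption on the ambient curvature. In dimension at least three, a closed locally convex hypersurface immersed in a complete simply connected manifold without conjugate points is an embedded sphere which bounds a convex body. The same holds in any complete Riemannian manifold for hypersurfaces contained in an open ball of half the injectivity radius, and the factor one half is optimal. The theorem also holds in all Finsler--Hadamard manifolds.
\end{abstract}

\maketitle

\section{\bf Introduction}

Manifolds are smooth and connected throughout. We write $M$ for a manifold of dimension $n\ge 3$ and $\Si$ for a closed manifold of dimension $n-1$.

Let $M$ be Riemannian. An immersion $f:\Si\to M$ is {\it locally convex} if its second fundamental form is positive semidefinite with respect to a continuous unit normal field. This field points to the {\it convex side}. We call $f$ a {\it convex embedding} if it is an embedding, $\Si$ is diffeomorphic to $S^{n-1}$, and $f(\Si)$ bounds on its convex side a closed topological ball $D$ which contains every minimizing geodesic with endpoints in $D$. The following result is classical.

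\begin{theoremA}(Hadamard \cite{H})
An immersion $f:\Si\to\R^n$ with definite second fundamental form is a convex embedding.
\end{theoremA}

Semidefinite forms were treated by Sacksteder \cite{Sa}, and the other space forms by do Carmo and Warner \cite{CW}. The basic result in variable curvature dates from 1977.

\begin{theoremB}(Alexander \cite{A1})
If $M$ is complete, simply connected and of nonpositive sectional curvature, then every locally convex immersion $f:\Si\to M$ is a convex embedding.
\end{theoremB}

In the introduction of \cite{E}, Eschenburg asked for a characterization of the closed immersed hypersurfaces with definite second fundamental form in a complete manifold. Following Gromov, he showed that in nonnegative curvature they bound immersed convex balls. For other ambient spaces see \cite{ER} and the survey \cite{L}. The proof of Theorem B carries $\Si$ along its normal geodesics to the boundary of a convex ball, and Smith \cite[Theorem 2.5]{Sm} has a version of this argument inside suitable strictly convex balls. Borisenko and Olin \cite{BO} extended Theorem B to Berwald spaces. For general Finsler--Hadamard manifolds their theorem requires a bound on the $\mathbf T$-curvature and further conditions on the normal curvatures of $\Si$.

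If one assumes only that $M$ has no conjugate points, then $\Si$ may have focal points on its outer side and metric balls need not be convex. For domains, and so for hypersurfaces already known to be embedded, the passage from local to global convexity is nevertheless valid in the simply connected case (see \cite{A2}). To our knowledge the immersed case has remained open. Our first theorem settles it, and thus answers Eschenburg's question for this class of manifolds. Recall that $x\in M$ is a {\it pole} if $\exp_x:T_xM\to M$ is a diffeomorphism.

\begin{theorem}\label{poles}
Let $M$ be a complete simply connected Riemannian manifold without conjugate points. Then every locally convex immersion $f:\Si\to M$ is a convex embedding. More generally, the conclusion holds in any complete Riemannian manifold, provided that the points of $f(\Si)$ are poles.
\end{theorem}

\begin{corollary}\label{quotient}
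Let $M$ be complete and without conjugate points, and let $f:\Si\to M$ be locally convex. If the image of $\pi_1(\Si)$ in $\pi_1(M)$ is finite, then $\Si$ is diffeomorphic to $S^{n-1}$ and $f$ lifts to a convex embedding in the universal cover of $M$.
\end{corollary}

The next result applies to every complete manifold. It involves no invariant of the metric other than the injectivity radius $\inj(M)$.

\begin{theorem}\label{radius}
Let $M$ be a complete Riemannian manifold and $f:\Si\to M$ a locally convex immersion. If $f(\Si)$ is contained in an open ball of radius $\frac12\inj(M)$, then $f$ is a convex embedding. In each dimension $n\ge3$, embeddedness fails if $\frac12$ is replaced by a larger number.
\end{theorem}

Our proof uses the geodesics of $M$ but not their lengths, so it applies to {\it sprays}. A spray is a second order equation given in coordinates by $x''=G(x,x')$, where $G$ is smooth for $x'\neq0$ and positively homogeneous of degree two in $x'$. Its solutions, including the constant ones, are called geodesics. Linear connections and Finsler metrics, reversible or not, define sprays.

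\begin{definition}\label{locconv}
Let $M$ carry a spray. An immersion $f:\Si\to M$ is locally convex if it extends to a local diffeomorphism $F:N=\Si\times(-1,1)\to M$, where $\Si=\Si\times\{0\}$, with the following property. Give $N$ the induced spray and let $u:N\to(-1,1)$ be the projection. Then $(u\circ c)''(t_0)\ge0$ whenever a geodesic $c$ of $N$ is tangent to $\Si$ at time $t_0$. The convex side is $\{u\le0\}$.
\end{definition}

For Riemannian metrics this agrees with the earlier definition. For Finsler metrics it means that the normal curvatures are nonnegative \cite[Section 2]{BCGS}.

\begin{theorem}\label{spray}
Let $M$ carry a spray without conjugate points such that every ordered pair of points is joined by exactly one geodesic $[0,1]\to M$. Then every locally convex immersion $f:\Si\to M$ is an embedding, $\Si$ is diffeomorphic to $S^{n-1}$, and $f(\Si)$ bounds a geodesically convex topological ball.
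\end{theorem}

By \cite[Theorem 9.4.1]{BCS}, the hypothesis holds for every forward complete simply connected Finsler manifold of nonpositive flag curvature. Thus the additional assumptions of \cite{BO} can all be removed.

\begin{remark}
The hypotheses of these results are needed.
\begin{enumerate}[(i)]
\item For $n=2$, a plane lima\c con with an inner loop is locally convex and not embedded.
\item It is not enough that the second fundamental form be semidefinite at each point with a sign depending on the point, even in nonpositive curvature \cite[Theorem 1.3]{X}.
\item The boundary of a thin tube about a simple closed geodesic in a hyperbolic manifold shows that Corollary \ref{quotient} needs the condition on $\pi_1(\Si)$.
\item The ball in Theorem \ref{radius} must be open, as the equator of a round sphere shows. Proposition \ref{sharp} gives the examples which prove the last assertion of that theorem.
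\end{enumerate}
\end{remark}

We were not able to decide whether the radius in Theorem \ref{radius} can be traded for the diameter.

\begin{question}
Is a locally convex immersion $f:\Si\to M$ an embedding whenever the diameter of $f(\Si)$ in $M$ is less than $\inj(M)$?
\end{question}

\begin{example}
Gulliver \cite{G} constructed closed manifolds with focal points and without conjugate points. Theorem \ref{poles} applies to their universal covers, where Theorem B does not. Dibble \cite{D} showed that the convexity radius of a closed manifold can be an arbitrarily small fraction of its injectivity radius, so the balls in Theorem \ref{radius} need not be convex.
\end{example}

In place of the normal geodesics we use all the geodesics which leave $\Si$ outwards or tangentially. Those which end at a given point $y$ form a compact set. We show that the connected components of these sets form a covering space as $y$ varies away from $f(\Si)$. Over a sphere surrounding $f(\Si)$ this covering is trivial, and only one of its sheets can be reached from $\Si$. A double point of $f$ would give two such sheets.

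Section \ref{main} proves a general statement from which Theorem \ref{spray} follows at once. The Riemannian results are deduced in Section \ref{riem}, and Section \ref{examples} contains the examples for the constant $\frac12$.

\section{\bf Proof of Theorem \ref{spray}}\label{main}

Let $M$ carry a spray, and let $\g_v$ be the geodesic with initial vector $v$. Since $G$ is of class $C^1$ across the zero section, $\g_v$ depends continuously on $v\in TM$.

\begin{definition}\label{admissible}
An open set $\Dom\subset TM$ containing the zero section is admissible if:
\begin{enumerate}[(i)]
\item for $v\in\Dom$, the geodesic $\g_v$ is defined on $[0,1]$, and $(t-s)\g_v'(s)\in\Dom$ for $0\le s\le t\le1$;
\item the map $v\mapsto(\g_v(0),\g_v(1))$ is injective on $\Dom$, and is a local diffeomorphism off the zero section.
\end{enumerate}
For $v\in\Dom$, the segment $\g_v|_{[0,1]}$ and the ordered pair of its endpoints are called short.
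\end{definition}

Condition (i) says that subsegments of short segments are short. By invariance of domain the map in (ii) is a homeomorphism onto an open set. So the short pairs form an open subset of $M\times M$, and a short segment depends continuously on its endpoints.

\begin{theorem}\label{general}
Let $\Dom$ be admissible and $f:\Si\to M$ locally convex. Let $B\subset M$ be homeomorphic to a closed $n$-ball, with $f(\Si)\subset\inte B$. Assume that:
\begin{enumerate}[(a)]
\item every pair in $f(\Si)\times B$ is short;
\item the union $H$ of the corresponding short segments is not all of $M$.
\end{enumerate}
Then $f$ is an embedding, $\Si$ is diffeomorphic to $S^{n-1}$, and $f(\Si)$ bounds on its convex side a closed topological ball $D\subset B$. Every short segment with endpoints in $D$ lies in $D$.
\end{theorem}

By (a) the set $H$ is compact, so (b) is automatic when $M$ is noncompact.

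\begin{proof}[Proof of Theorem \ref{spray}]
The set $\Dom$ of all $v$ such that $\g_v$ is defined on $[0,1]$ is admissible, and every pair of points is short. The manifold $M$ is homeomorphic to an open star-shaped subset of a tangent space, hence to $\R^n$. Now apply Theorem \ref{general} with a large ball $B$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{general}. With $F$, $N$ and $u$ as in Definition \ref{locconv}, set
$$N^-=\{u<0\},\qquad N^+=\{u>0\},\qquad K=\{u\le0\}.$$
A {\it box} is a set $T=T_0\times(-\delta,\delta)\subset N$ whose {\it base} $T_0\subset\Si$ is open and connected. The set $T^-=T\cap N^-$ is then connected.

Let $x\in N$ and $y\in M$ be such that $(F(x),y)$ is short. We denote by $c_{x,y}$ the maximal lift to $N$, starting at $x$, of the short segment from $F(x)$ to $y$. It need not be defined on all of $[0,1]$. If it is defined on $[0,b]$, then so are the lifts for nearby pairs, and they depend continuously on the pair. A lift which stays in $\Si$ on $[0,a)$ extends to time $a$, because $\Si$ is compact and the lift has finite length in the pull-back of an auxiliary Riemannian metric.

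The first lemma is a form of Bishop's theorem \cite{Bi}. It was proved for Finsler metrics in \cite{BCGS} by a differential inequality, and we argue in a similar way.

\begin{lemma}\label{bishop}
Let $c$ be a geodesic segment of $N$.
\begin{enumerate}[(a)]
\item If $c$ is tangent to $\Si$ at time $t_0$, then $u\circ c\ge0$ near $t_0$.
\item If $c$ lies in $K$ but not in $\Si$, then it can meet $\Si$ only at its endpoints, and only transversely.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $c$ is not constant. Take coordinates $(x,u)$ near $c(t_0)$, where $x$ is a chart of $\Si$. The last geodesic equation reads $u''=G_n(x,u,x',u')$, and $G_n(x,0,x',0)\ge0$ by local convexity. Since $G_n$ is smooth near $c'(t_0)$, the function $\varphi=u\circ c$ satisfies
$$\varphi''=\alpha\varphi+\beta\varphi'+h$$
near $t_0$, where $\alpha$, $\beta$ and $h=G_n(x,0,x',0)\ge0$ are continuous functions of $t$. Let $k(\cdot,s)$ be the solution of the homogeneous equation with value $0$ and derivative $1$ at $s$. As $\varphi(t_0)=\varphi'(t_0)=0$, we have
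$$\varphi(t)=\int_{t_0}^t k(t,s)h(s)\,ds.$$
For $s$ and $t$ near $t_0$, the number $k(t,s)$ has the sign of $t-s$. This proves (a).

If $c$ lies in $K$, the set of times at which it is tangent to $\Si$ is closed, and by (a) it is open. So it is empty unless $c$ lies in $\Si$. Any contact with $\Si$ at an interior time is a tangency, and (b) follows.
\end{proof}

The space of outgoing segments is
$$\V=\bigl\{(p,y)\in\Si\times M\bigm|(f(p),y)\text{ is short and }du(c_{p,y}'(0))\ge0\bigr\}.$$
Let $\ev:\V\to M$ be the map $\ev(p,y)=y$, and write $\V_y=\ev^{-1}(y)$. Taking initial vectors identifies $\V$ with the set of pairs $(p,v)$ with $v\in T_pN$, $du(v)\ge0$ and $dF(v)\in\Dom$. The maps $(p,v)\mapsto(p,sv)$, $0\le s\le1$, deform $\V$ onto its zero section, which is a copy of $\Si$.

For $z\in\Si$, let $\V^0(z)\subset\V_{f(z)}$ be the set of pairs whose lift is defined on $[0,1]$, lies in $\Si$ and ends at $z$. Let $\V^0$ be the union of these sets.

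We call $(x,y)\in N\times M$ {\it escaping} if $(F(x),y)$ is short and $c_{x,y}$ meets $N^+$. This is an open condition. If $(x,y)$ is escaping and $x\in N^-$, let $\tau(x,y)<1$ be the first time at which $c_{x,y}$ meets $\Si$. By Lemma \ref{bishop}(b) the lift crosses $\Si$ transversely at that time. Hence $\tau$ is continuous, and
$$\Phi(x,y)=\bigl(c_{x,y}(\tau(x,y)),\,y\bigr)$$
is a point of $\V_y$ which depends continuously on $(x,y)$.

\begin{lemma}\label{escape}
\begin{enumerate}[(a)]
\item Every pair in $\V\setminus\V^0$ is escaping.
\item Let $T$ be a box with base $T_0$, and suppose that all pairs in $T\times\{y\}$ are escaping. Then one connected component of $\V_y$ contains both $\Phi(T^-\times\{y\})$ and all $(p,y)\in\V_y$ with $p\in T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(p,y)\in\V\setminus\V^0$ and $c=c_{p,y}$. There is a largest $a$ with $c([0,a])\subset\Si$, and $a<1$. We have $du(c'(a))\ge0$. So $u\circ c\ge0$ just after $a$, by Lemma \ref{bishop}(a) in the case of equality. By the choice of $a$, the curve $c$ meets $N^+$.

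(b) The set $\Phi(T^-\times\{y\})$ is connected, so it lies in a component $C$ of $\V_y$. Let $(p,y)\in\V_y$ with $p\in T_0$, put $c=c_{p,y}$, and choose $b$ with $c(b)\in N^+$. Take $x_i\in T^-$ converging to $p$. Then $\tau(x_i,y)<b$ for large $i$, and we may assume that $\tau(x_i,y)\to\tau_0$. It follows that $c([0,\tau_0])\subset K$ and that $\Phi(x_i,y)\to(c(\tau_0),y)$. The limit belongs to $\V_y$, and hence to the closed set $C$.

If $\tau_0=0$ we are done. Otherwise $c$ is tangent to $\Si$ at time $0$, because it starts with $du(c'(0))\ge0$ and stays in $K$. By Lemma \ref{bishop}(b) we get $c([0,\tau_0])\subset\Si$. Then $s\mapsto(c(s),y)$, $0\le s\le\tau_0$, is a path in $\V_y$ from $(p,y)$ to $C$.
\end{proof}

The proof of the next lemma contains the usual continuity argument for passing from local to global convexity (compare \cite{A2,BCGS}).

\begin{lemma}\label{clopen}
For each $z\in\Si$, the set $\V^0(z)$ is open and closed in $\V_{f(z)}$.
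\end{lemma}

\begin{proof}
Put $y=f(z)$. A limit of lifts which lie in $\Si$ and end at $z$ stays in $\Si$. So it is defined on $[0,1]$, and it ends at $z$. Thus $\V^0(z)$ is closed.

Let $\Omega\subset N\times N$ be the set of pairs $(x,x')$ such that $(F(x),F(x'))$ is short and $c_{x,F(x')}$ is defined on $[0,1]$ and ends at $x'$. It is open, since $F$ is a local diffeomorphism. Fix $(p,y)\in\V^0(z)$. Then $\Omega$ contains the compact set $c_{p,y}([0,1])\times\{z\}$. So there are boxes $Q\subset T$ with $z\in Q$, $c_{p,y}([0,1])\subset T$ and $T\times Q\subset\Omega$.

Consider the pairs in $T^-\times Q^-$ whose lifted segment lies in $N^-$. They form an open subset, which is closed by Lemma \ref{bishop}(b) and contains the diagonal of $Q^-$. Hence it is all of $T^-\times Q^-$. Taking limits, we see that $c_{p',y}$ lies in $K$ and ends at $z$ for each $p'$ in the base of $T$. If moreover $(p',y)\in\V$, then this segment is tangent to $\Si$ at time $0$, and it lies in $\Si$ by Lemma \ref{bishop}(b). Thus $\V^0(z)$ is open in $\V_y$.
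\end{proof}

Consequently a component of a fiber $\V_y$ either lies in one of the sets $\V^0(z)$ or is disjoint from $\V^0$. In the second case we call it {\it free}. If $y\notin f(\Si)$, all components of $\V_y$ are free.

By hypothesis (a), the set $X=\ev^{-1}(B)$ is closed in $\Si\times B$, hence compact. Let $E$ be the quotient of $X$ obtained by collapsing each component of each fiber of $\ev$ to a point. We write
$$X\xrightarrow{\ q\ }E\xrightarrow{\ P\ }B,\qquad P\circ q=\ev .$$
For any continuous map between compact metric spaces, such a quotient is compact and Hausdorff. This is the monotone--light factorization theorem of Eilenberg and Whyburn \cite[Chapter VIII, \S4]{W}.

\begin{lemma}\label{etale}
If $e\in E$ is free and $P(e)\in\inte B$, then $P$ maps an open neighborhood of $e$ homeomorphically onto an open subset of $M$.
\end{lemma}

\begin{proof}
Put $y=P(e)$ and $C=q^{-1}(e)$. By Lemma \ref{escape}(a) and the compactness of $C$, there are boxes $T_1,\dots,T_m$ and an open neighborhood $O\subset\inte B$ of $y$ with two properties. All pairs in $T_i\times O$ are escaping, and the open sets $W_i=\V\cap(T_i\times O)$ cover $C$, each of them meeting $C$.

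Define $s_i:O\to E$ by $s_i(y')=q(\Phi(x,y'))$, where $x\in T_i^-$. This is a continuous section of $P$. By Lemma \ref{escape}(b) it does not depend on $x$, and $q=s_i\circ\ev$ on $W_i$. If $W_i$ meets $W_j$, then $T_i^-$ meets $T_j^-$, and so $s_i=s_j$. Since $C$ is connected, all the $s_i$ are equal to one section $s$.

Let $W=\bigcup W_i$. The set $E'=E\setminus q(X\setminus W)$ is an open neighborhood of $e$, and $s\circ P$ is the identity on it. Thus $P$ maps $E'$ homeomorphically onto the open set $s^{-1}(E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Identify $B$ with the closed unit ball, and let $B_t$ be the closed concentric ball of radius $t$. Choose $0<a<b<1$ with $f(\Si)\subset\inte B_a$.

\begin{claim}\label{connected}
The set $Z=\ev^{-1}(M\setminus B_b)$ is connected.
\end{claim}

In terms of initial vectors, put
$$Y=\{(p,sv)\mid (p,v)\in\ev^{-1}(B_b),\ 0\le s\le1\}.$$
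This is a compact subset of $\V$ which contains the zero section, and $\ev(Y)\subset H$. Let $S$ be the set of pairs $(p,v)$ with $p\in\Si$, $du(v)\ge0$ and $v$ of length one in an auxiliary metric. It is a bundle of hemispheres over $\Si$, so it is connected. For $(p,v)\in S$, the ray $\{(p,tv)\mid t\ge0\}$ meets $\V$ in a half-open initial interval and meets $Y$ in a compact initial interval. Hence $\V\setminus Y$ is an open subset of $S\times(0,\infty)$ which meets each ray in a nonempty interval. It is therefore connected, and it is contained in $Z$.

Suppose that $Z$ is the disjoint union of open sets $Z_1$ and $Z_2$, with $\V\setminus Y\subset Z_1$. Then $Z_2$ is closed in $Z$ and contained in the compact set $Y$, so $\ev(Z_2)$ is closed in $M\setminus B_b$. It is also open. Indeed, a pair $(p,y)\in Z_2$ is escaping, because $y\notin f(\Si)$. By Lemma \ref{escape}(b), for $x\in N^-$ near $p$ the point $\Phi(x,y)$ lies in the same component of $\V_y$ as $(p,y)$, and hence in $Z_2$. Then $\Phi(x,y')\in Z_2$ for all $y'$ near $y$.

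The set $M\setminus B_b$ is connected, since each of its components meets the shell $\inte B\setminus B_b$. As $B\subset H$, hypothesis (b) gives a point of $M\setminus B_b$ outside $\ev(Z_2)$. So $Z_2$ is empty, and Claim \ref{connected} is proved.

\medskip

Consider the shell $A=B_b\setminus\inte B_a$. By Lemma \ref{etale} and compactness, $P^{-1}(A)\to A$ is a finite covering. Since $n\ge3$, the shell is simply connected. Thus $P^{-1}(A)$ is a disjoint union of compact sheets $A_1,\dots,A_k$, each mapped homeomorphically onto $A$.

\begin{claim}\label{sheets}
Distinct sheets lie in distinct components of $P^{-1}(B_b)$.
\end{claim}

It suffices to separate $A_1$ from the other sheets. Let $\lambda:A\to[0,1]$ be the affine function of the radius which equals $0$ on $\partial B_a$ and $1$ on $\partial B_b$. Define $\theta:\V\to\R/\Z$ by $\theta=\lambda\circ\ev$ on $q^{-1}(A_1)$ and $\theta=0$ elsewhere. The set $q^{-1}(A_1)$ is closed in $\V$, its part over $\inte A$ is open in $\V$, and $\theta$ vanishes on its remaining part. So $\theta$ is continuous.

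The map $\theta$ vanishes on the zero section, which is a deformation retract of $\V$. Hence it has a continuous lift $\tilde\theta:\V\to\R$. By Claim \ref{connected} we may take $\tilde\theta=0$ on $Z$. Since $\theta$ is constant on each component of each fiber, so is $\tilde\theta$, and it descends to a continuous function on $E$.

By Lemma \ref{etale}, every point of $P^{-1}(\partial B_b)$ is a limit of points lying over $B\setminus B_b$. So $\tilde\theta=0$ on $P^{-1}(\partial B_b)$. It follows that $\tilde\theta=\lambda\circ P-1$ on $A_1$ and that $\tilde\theta=0$ on the other sheets. In particular $\tilde\theta=-1$ on $A_1\cap P^{-1}(B_a)$. The function which equals $-1$ on $A_1$ and equals $\tilde\theta$ on $P^{-1}(B_a)\cup A_2\cup\dots\cup A_k$ is therefore well defined and continuous on $P^{-1}(B_b)$. It takes integer values and vanishes on $A_2,\dots,A_k$. This proves Claim \ref{sheets}.

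\begin{claim}\label{embedded}
The immersion $f$ is injective.
\end{claim}

Suppose that $f(p)=f(p')$. Two closed half-spaces of $T_{f(p)}M$ have a nonzero vector in common. So there is $v\ne0$ whose lifts at $p$ and at $p'$ both satisfy $du\ge0$. We saw in the proof of Claim \ref{connected} that $\g_v$ leaves $B_b$ while it is still short. Let $t_1$ be the first time at which it meets $A$. Then
$$\sigma(t)=q(p,\g_v(t)),\qquad\sigma'(t)=q(p',\g_v(t)),\qquad0\le t\le t_1,$$
are two paths in $P^{-1}(B_b)$ with the same projection. They start in the image of the zero section, which is a connected subset of $P^{-1}(B_b)$. By Claim \ref{sheets} they end in the same sheet, and so $\sigma(t_1)=\sigma'(t_1)$.

Since $E$ is Hausdorff, there is a least $t_0$ with $\sigma(t_0)=\sigma'(t_0)$. If this point were free, then $t_0>0$, and by Lemma \ref{etale} the paths would agree at slightly earlier times. So this component is contained in some $\V^0(z)$. Thus the lifts of $\g_v|_{[0,t_0]}$ to $N$ which start at $p$ and at $p'$ both end at $z$. Lifts through a local diffeomorphism which agree at one time agree at all times. Hence $p=p'$, and Claim \ref{embedded} is proved.

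\medskip

We now regard $\Si$ as a submanifold of $M$. After shrinking $N$, we may regard it as a collar of $\Si$ in $\inte B$ such that all pairs in $N\times B$ are short. For $x\in N$, the initial vectors of the short segments from $x$ to $B$ form a compact subset of the open set $\Dom$. Therefore
\begin{equation}\label{leave}
\text{each nonconstant geodesic from $x\in N$ leaves $B$ while it is still short.}
\end{equation}

By the Jordan--Brouwer theorem, $\inte B\setminus\Si$ has two components. One contains $N^-$ and the other contains $N^+$. Exactly one of them has compact closure $D$ in $\inte B$, and the components of $M\setminus\Si$ are $\inte D$ and $M\setminus D$. Let $U$ be the component of $M\setminus\Si$ which contains $N^-$. Then $U\cap\inte B$ is connected. Lemma \ref{bishop}(b) holds, with the same proof, for segments contained in $\bar U$.

\begin{claim}\label{convex}
We have $\bar U=D$, and every short segment with endpoints in $D$ lies in $D$.
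\end{claim}

Consider the pairs in $N^-\times(U\cap\inte B)$ whose short segment lies in $U$. They form a nonempty open subset, which is closed by Lemma \ref{bishop}(b). Hence
\begin{equation}\label{inside}
\text{every short segment from $N^-$ to $U\cap\inte B$ lies in $U$.}
\end{equation}
Suppose that $U=M\setminus D$. Take a geodesic which starts in $N^-$ and crosses, inside $N$, into $N^+\subset\inte D$. By \eqref{leave} it later reaches $\inte B\setminus D$ while it is still short. This contradicts \eqref{inside}, so $\bar U=D$.

Taking limits in \eqref{inside}, we see that short segments with endpoints on $\Si$ lie in $D$. A short segment with endpoints in $D$ which left $D$ would have a subsegment of this kind not contained in $D$. Claim \ref{convex} follows.

\medskip

It remains to identify $\Si$ and $D$. Here we use the argument of Mendon\c ca and Mirandola \cite[Lemma 2.4 and Theorem 3.5]{MM}, in which transversality to radial geodesics makes a hypersurface a graph. Fix $o\in N^-$ and a Euclidean unit sphere $S_o\subset T_oM$. By \eqref{leave}, for $w\in S_o$ there is a first time $\rho(w)>0$ at which $\g_w$ meets $\Si$, and $\rho(w)w\in\Dom$. The intersection is transverse by Lemma \ref{bishop}(b), so $\rho$ is smooth. The short segment from $o$ to any point of $D$ lies in $D$, and it can meet $\Si$ only at its final point. Therefore
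$$D=\{\g_w(t)\mid w\in S_o,\ 0\le t\le\rho(w)\}.$$
By Definition \ref{admissible}(ii), the set $D$ is homeomorphic to a closed ball, and $w\mapsto\g_w(\rho(w))$ is a diffeomorphism from $S_o$ onto $\Si$.
\end{proof}

\section{\bf Proof of Theorems \ref{poles} and \ref{radius}}\label{riem}

Let $M$ be a complete Riemannian manifold. Let $\Dom$ be the set of vectors $v$ such that $\g_v$ is minimizing on $[0,1+\epsilon]$ for some $\epsilon>0$. It is open, because the distance to the cut point is continuous on the unit tangent bundle. Before its cut point, a geodesic has no point conjugate to its initial point and is the only minimizing geodesic between its endpoints. So $\Dom$ is admissible, and $(x,y)$ is short exactly when $y$ is not in the cut locus of $x$.

For this choice of $\Dom$, Theorem \ref{general} yields a convex embedding. Indeed, a minimizing geodesic with endpoints in $D$ which left $D$ would have a subsegment with endpoints on $f(\Si)$ not contained in $D$. By hypothesis (a) that subsegment is short, which is a contradiction.

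\begin{proof}[Proof of Theorem \ref{poles}]
In a complete simply connected manifold without conjugate points every point is a pole, so it suffices to prove the second assertion. The existence of a pole makes $M$ diffeomorphic to $\R^n$. Choose a closed ball $B$ with $f(\Si)\subset\inte B$. Hypothesis (a) of Theorem \ref{general} holds because a pole has empty cut locus, and (b) holds because $M$ is noncompact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotient}]
The universal cover of $M$ is diffeomorphic to $\R^n$, so $\pi_1(M)$ is torsion free. The image of $\pi_1(\Si)$ is therefore trivial. Hence $f$ lifts to the universal cover, where Theorem \ref{poles} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
By compactness, $f(\Si)$ lies in the interior of a closed metric ball $B$ with center $o$ and radius $r<\frac12\inj(M)$. This ball is diffeomorphic to a Euclidean one. Any two of its points are at distance at most $2r<\inj(M)$, which gives (a). A point of the short segment between them is within $r$ of one endpoint, and so within $2r$ of $o$. Since $2r<\inj(M)$, there are points at distance greater than $2r$ from $o$. This gives (b), and Theorem \ref{general} applies. The optimality of the constant is Proposition \ref{sharp} below.
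\end{proof}

\section{\bf Examples}\label{examples}

We flatten the round metric in the direction of a great circle, so that a long thin ovaloid can wind around that circle. This changes the injectivity radius very little.

\begin{proposition}\label{sharp}
Let $n\ge3$ and $\kappa>\frac12$. There are a metric $g$ on $S^n$ of nonnegative sectional curvature and a noninjective immersion $S^{n-1}\to(S^n,g)$ with definite second fundamental form, whose image lies in an open ball of radius $\kappa\inj(S^n,g)$.
\end{proposition}

\begin{proof}
Write the points of $S^n\subset\R^2\times\R^{n-1}$ as $(\cos r\,e^{i\vartheta},\,\sin r\,\omega)$, with $0\le r\le\pi/2$ and $\omega\in S^{n-2}$. Let $\eta>0$ be small. Since $\int_0^\eta\cot r\,dr=\infty$, there is a smooth function $\chi$ which vanishes on some interval $[0,r_0]$ with $r_0>0$, equals $1$ for $r\ge\eta$, and satisfies $0\le\chi'(r)\tan r\le\eta$ on $[0,\eta]$. Put
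$$\psi(r)=\int_r^{\pi/2}\chi(s)\sin s\,ds,\qquad g_\eta=dr^2+\psi(r)^2d\vartheta^2+\sin^2r\,d\omega^2.$$
Then $\psi$ is constant on $[0,r_0]$, and $\psi=\cos r$ for $r\ge\eta$. So $g_\eta$ is a smooth metric, which is round where $r\ge\eta$. On $[0,\eta]$ we have $\cos\eta\le\psi\le1$ and $|\psi'+\sin r|\le\eta$. Hence $g_\eta$ converges to the round metric in the $C^1$ topology as $\eta\to0$.

By the formulas for doubly warped products \cite[Chapter 4]{P}, the eigenvalues of the curvature operator of $g_\eta$ are
$$1,\qquad-\frac{\psi''}{\psi}=\frac{\chi\cos r+\chi'\sin r}{\psi},\qquad-\frac{\psi'\cot r}{\psi}=\frac{\chi\cos r}{\psi}.$$
Thus the sectional curvatures lie between $0$ and $\Lambda_\eta=(1+\eta)/\cos\eta$.

Let $\ell_\eta$ be the length of a shortest closed geodesic of $g_\eta$. We claim that $\liminf_{\eta\to0}\ell_\eta\ge2\pi$. Otherwise $\ell_\eta\to\ell<2\pi$ along a sequence. The Christoffel symbols converge uniformly. So a subsequence of the corresponding periodic unit speed geodesics converges, in $C^1$ on compact intervals, to a unit speed great circle. This limit has period $\ell$ if $\ell>0$ and is constant if $\ell=0$, and both cases are impossible. Klingenberg's estimate \cite[Chapter 6]{P} states that
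$$\inj(S^n,g_\eta)\ge\min\bigl\{\pi/\sqrt{\Lambda_\eta},\ \ell_\eta/2\bigr\}.$$
Therefore $\liminf_{\eta\to0}\inj(S^n,g_\eta)\ge\pi$. Fix $\eta$ such that $\kappa\inj(S^n,g_\eta)>\pi/2+\eta$.

The region $\{r<r_0\}$ is the Riemannian product of a circle of length $2L=2\pi\psi(0)$ with a ball $C$ of radius $r_0$ in the unit sphere $S^{n-1}$. Let $0<\delta<r_0$. On the universal cover $\R\times C$ of this region, the function
$$(s,x)\longmapsto\frac{s^2}{4L^2}+\frac{r(x)^2}{\delta^2}$$
has positive definite Hessian. Its level set $\Si$ at height $1$ is a sphere with definite second fundamental form. The projection of $\Si$ to $S^n$ is not injective, since the points $(\pm L,x)$ with $r(x)=\sqrt3\,\delta/2$ belong to $\Si$ and have the same image.

Finally, let $o$ be a point with $r=\pi/2$. It is joined to every point of the circle $\{r=0\}$ by a curve of length $\pi/2$ along which $\vartheta$ and $\omega$ are constant. So the image of $\Si$ lies within distance $\pi/2+\delta<\kappa\inj(S^n,g_\eta)$ of $o$.
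\end{proof}

\begin{thebibliography}{BCGS}

\bibitem[A1]{A1} S. Alexander, {\it Locally convex hypersurfaces of negatively curved spaces}, Proc. Amer. Math. Soc. {\bf 64} (1977), 321--325.

\bibitem[A2]{A2} S. Alexander, {\it Local and global convexity in complete Riemannian manifolds}, Pacific J. Math. {\bf 76} (1978), 283--289.

\bibitem[BCS]{BCS} D. Bao, S.-S. Chern and Z. Shen, {\it An introduction to Riemann--Finsler geometry}, Grad. Texts in Math. 200, Springer, 2000.

\bibitem[BCGS]{BCGS} R. Bartolo, E. Caponio, A. V. Germinario and M. S\'anchez, {\it Convex domains of Finsler and Riemannian manifolds}, arXiv:0911.0360.

\bibitem[Bi]{Bi} R. L. Bishop, {\it Infinitesimal convexity implies local convexity}, Indiana Univ. Math. J. {\bf 24} (1974/75), 169--172.

\bibitem[BO]{BO} A. A. Borisenko and E. A. Olin, {\it Global structure of locally convex hypersurfaces in Finsler--Hadamard manifolds}, arXiv:0709.3796.

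\bibitem[CW]{CW} M. P. do Carmo and F. W. Warner, {\it Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. {\bf 4} (1970), 133--144.

\bibitem[D]{D} J. Dibble, {\it The convexity radius of a Riemannian manifold}, arXiv:1412.0341.

\bibitem[E]{E} J.-H. Eschenburg, {\it Local convexity and nonnegative curvature---Gromov's proof of the sphere theorem}, Invent. Math. {\bf 84} (1986), 507--522.

\bibitem[ER]{ER} J. M. Espinar and H. Rosenberg, {\it When strictly locally convex hypersurfaces are embedded}, arXiv:1003.0101.

\bibitem[G]{G} R. Gulliver, {\it On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. {\bf 210} (1975), 185--201.

\bibitem[H]{H} J. Hadamard, {\it Sur certaines propri\'et\'es des trajectoires en dynamique}, J. Math. Pures Appl. (5) {\bf 3} (1897), 331--387.

\bibitem[L]{L} R. F. de Lima, {\it A survey on convex hypersurfaces of Riemannian manifolds}, arXiv:2302.00809.

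\bibitem[MM]{MM} S. Mendon\c ca and H. Mirandola, {\it Homotopy groups, focal points and totally geodesic immersions}, arXiv preprint, August 2011.

\bibitem[P]{P} P. Petersen, {\it Riemannian geometry}, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.

\bibitem[Sa]{Sa} R. Sacksteder, {\it On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. {\bf 82} (1960), 609--630.

\bibitem[Sm]{Sm} G. Smith, {\it Constant curvature hyperspheres and the Euler characteristic}, arXiv:1103.3235.

\bibitem[W]{W} G. T. Whyburn, {\it Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\bibitem[X]{X} {\it Convexity of hypersurfaces in Riemannian manifolds}, preprint, arXiv:2612.11645.

\end{thebibliography}

\end{document}
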